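\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title{Sharp error bounds for diffusion processes in narrow tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
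\maketitle

\begin{abstract}
We study reflected Brownian motion in a narrow tubular domain around a graph in $\R^d$, for any $d\ge2$. The tubes may be curved and may have unrelated widths. The vertex neighborhoods may have any size, and any shape subject to a scale invariant Sobolev--Poincar\'e inequality. We show that the law of the projected process is within Wasserstein distance $Ch$ of the law of an explicit sticky diffusion on the graph, uniformly in the starting point and in all times. Here $h$ is the largest tube width, with a logarithmic correction when $d=2$. The bound is optimal for every such domain with straight tubes and vertex neighborhoods of bounded volume. On path space we obtain the rate $(h\log(1/h))^{1/2}$, and we show that the exponent $1/2$ cannot be improved in any dimension.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Diffusion in a thin network, such as a dendritic tree or a system of pores joined by channels, is usually modeled by a diffusion on a graph. To rely on such a model one needs to know which geometries it covers, how large its error is, and for how long it remains valid. This paper addresses these three questions.

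We consider a domain $G\subset\R^d$ made of tubes of widths $\e_k$ along the edges $I_k$ of a graph $\Gamma$, and of neighborhoods of volumes $m_j$ at the vertices $O_j$. The process of interest is the reflected Brownian motion
\begin{equation}\label{sde}
dZ(t)=\sqrt2\,dB(t)+\nu(Z(t))\,d\phi(t),\qquad Z(0)=z\in\overline G,
\end{equation}
where $\nu$ is the inward normal and $\phi$ is the boundary local time. We observe it through a projection $\Pi:\overline G\to\Gamma$.

Freidlin and Wentzell \cite{FW} treated tubes and vertex neighborhoods of a common size $\e$. They proved that $\Pi\circ Z$ converges to a diffusion with Kirchhoff gluing conditions; see also \cite{AK}, and \cite{Spi} for a single nonsmooth tube. Freidlin \cite[Chapter 7]{Fre} conjectured that a ball of radius $r_j\gg\e$ produces a Kirchhoff, sticky or absorbing vertex, according as $r_j^d/\e^{d-1}$ tends to zero, a positive constant or infinity. Hsu \cite{Hsu} proved this for $d=2,3$, for balls joined by straight circular tubes of comparable widths. That theorem gives no rate and concerns bounded time intervals. Higher dimensions, other vertex shapes, noncylindrical tubes and widths of different orders are left open in \cite[Section 9]{Hsu}. Some longer time scales are studied in \cite{Hsu2}, when all balls are large.

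Our main result, Theorem \ref{main}, covers these four extensions and is quantitative. Let $X$ be the diffusion on $\Gamma$ with gluing conditions
\begin{equation}\label{glue}
\sum_{k:I_k\sim O_j}a_k(O_j)\,\partial_kf(O_j)=m_j\,Lf(O_j),
\end{equation}
where $a_k$ is the cross-sectional area of the $k$th tube. Set
\begin{equation}\label{defh}
h=\max_k\e_k\quad(d\ge3),\qquad
h=\max_{I_k\sim O_j}\e_k\log\Big(e+\frac{m_j}{\e_k^2}\Big)\quad(d=2).
\end{equation}
With $\cW$ denoting the Wasserstein distance, we prove
\begin{equation}\label{intro1}
\sup_{t>0}\ \sup_{z\in\overline G}\ \cW\big(\Law_z\Pi(Z(t)),\,\Law_{\Pi(z)}X(t)\big)\le Ch,
\end{equation}
together with a bound in total variation. The constant does not depend on the ratios among the $\e_k$ and the $m_j$. For straight tubes and bounded $m_j$, the left side of \eqref{intro1} is also at least $ch$, and no other process on $\Gamma$ does better.

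One might expect the rate $h$ for whole trajectories too. This is false. On $C([0,1];\Gamma)$ we prove the bound $C(h\log(1/h))^{1/2}$, and in every dimension we give domains of width $\e$ for which the distance is at least $c\,\e^{1/2}$. The theorem of \cite{Hsu}, and Freidlin's conjecture in all dimensions, follow from the upper bound; see Corollary \ref{cor}.

The proof uses neither Green function asymptotics nor quasi-stationary distributions. It rests on two estimates in the supremum norm. The first bounds the corrector that turns a function on $\Gamma$ into a test function on $G$. The second says that the Neumann heat semigroup is bounded analytic on $L^\infty(G)$, with constants independent of all the scales. This is the main point, since these domains are not uniformly volume doubling. We prove it by a level set argument in which each tube or vertex neighborhood affects only a bounded number of dyadic ranges of volume.

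Several ingredients are classical. Corrected test functions are standard in averaging theory \cite{EK}, and averaging over cross sections is used in \cite{Hsu}. The level set method is that of De Giorgi and Stampacchia \cite{Sta}. Analyticity in the supremum norm on a fixed smooth domain goes back to Masuda and Stewart \cite{Ste}. On path space we use hitting times of a grid, as in \cite{ALV}, and sum over scales as in \cite{Dud}.

The closest quantitative results are in $L^2$. Spectral and norm resolvent convergence are studied in \cite{EP,Post}. For straight tubes of a common width $\e$ and $m_j\asymp\e^{d-1}$, Cherednichenko, Ershova and Kiselev \cite{CEK} obtained the $L^2$ resolvent error $O(\e)$ for $d\ge3$ and $O(\e|\log\e|)$ for $d=2$. So in that regime the order \eqref{defh} already appears in their work. Their estimate does not control individual starting points, all times, or paths. For the narrow escape problem with quasi-stationary initial data, see \cite{CLNSV} for small holes in any dimension and \cite{Car} for tubes in dimension three. Convergence of diffusions that already live on a graph is characterized in \cite{KT}.

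Section \ref{sec prelim} contains the setting and the main statements. Section \ref{sec exit} derives exit estimates from the two estimates described above, which are proved in Section \ref{sec apriori}. The upper bounds are proved in Section \ref{sec conv} and the lower bounds in Section \ref{sec lower}. Section \ref{sec rem} records what remains open. Appendix \ref{app} contains the Sobolev inequalities and examples.

\section{Notation and preliminaries}\label{sec prelim}

\subsection{Asymptotic notation}
Fix $d\ge2$ and $K\ge1$, and put $q=d/(d-1)$. The positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$ and $K$. A norm without a subscript is the supremum norm, and $|A|$ is the Lebesgue measure of $A$.

For probability measures $P,P'$ on a metric space, $\cW(P,P')$ is the supremum of $\int f\,d(P-P')$ over $1$-Lipschitz $f$. The norm $\|P-P'\|_{TV}$ is the same supremum over $|f|\le1$. Path spaces carry the uniform metric.

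\subsection{The graph \texorpdfstring{$\Gamma$}{Gamma}}
Let $\Gamma$ be a connected metric graph without loops, with vertex set $V=\{O_j\}$ and path metric $d_\Gamma$. It has at most $K$ edges $I_k$. We identify $I_k$ with $[0,\ell_k]$ and assume $K^{-1}\le\ell_k\le K$. If $O_j$ is an endpoint of $I_k$, we write $I_k\sim O_j$, and $\partial_kf(O_j)$ is the derivative in the direction pointing into $I_k$.

\subsection{The narrow tube \texorpdfstring{$G$}{G}}
\begin{Definition}\label{def adm}
A bounded Lipschitz domain $G\subset\R^d$ is \emph{admissible} if there are open sets $\cJ_j$, numbers $\e_k\in(0,K^{-1}]$, Lipschitz domains $\omega_k\subset\R^{d-1}$ with $|\omega_k|=\e_k^{d-1}$, and $K$-bi-Lipschitz embeddings
\[
\Phi_k:(-\e_k,\ell_k+\e_k)\times\omega_k\to G,\qquad (x,y)\mapsto\Phi_k(x,y),
\]
with the following properties.
\begin{enumerate}
\item[(A1)] $G$ is the disjoint union of the sets $\cJ_j$ and $\Phi_k([0,\ell_k]\times\omega_k)$. If $O_j$ is the endpoint $x=0$ of $I_k$, then the \emph{collar} $Q_{j,k}=\Phi_k((-\e_k,0)\times\omega_k)$ lies in $\cJ_j$. The same holds at $x=\ell_k$.
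\item[(A2)] There are $b_k\in C^1[0,\ell_k]$ with $K^{-1}\le b_k\le K$ and $|b_k'|\le K$ such that
\[
\big|(D\Phi_k)^{\mathsf T}\partial_x\Phi_k-e_1\big|+\big|\,|\det D\Phi_k|-b_k(x)\big|\le K\e_k\quad\text{a.e. in }(0,\ell_k)\times\omega_k.
\]
\item[(A3)] Each of the sets $A=\cJ_j$ and $A=(0,\e_k)\times\omega_k$ satisfies
\begin{equation}\label{SP}
\inf_{c\in\R}\|v-c\|_{L^q(A)}\le K\|\nabla v\|_{L^1(A)},\qquad v\in W^{1,1}(A).
\end{equation}
\end{enumerate}
We say that $G$ has \emph{straight tubes} if each $\Phi_k$ is an isometry, $b_k=1$, and the lateral surface $\Phi_k((-\e_k,\ell_k+\e_k)\times\partial\omega_k)$ lies in $\partial G$.
\end{Definition}

No relation among the $\e_k$ is required, and the Lipschitz character of $G$ enters no estimate. Inequality \eqref{SP} is invariant under dilations. It holds for bounded Lipschitz domains, and for John domains with a constant depending only on $d$ and the John constant \cite{Boj}. Appendix \ref{app ex} checks the hypotheses for the domains of \cite{Hsu} and for curved tubes of variable width.

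We write
\[
\cT_k=\Phi_k((0,\ell_k)\times\omega_k),\qquad a_k=\e_k^{d-1}b_k,\qquad m_j=|\cJ_j|,
\]
and define $h$ by \eqref{defh}. The projection $\Pi$ sends $\cJ_j$ to $O_j$, and sends $\Phi_k(x,y)$ to $x\in I_k$ for $0\le x\le\ell_k$. It is Lipschitz for the intrinsic metric of $G$, so it extends continuously to $\overline G$. For a function $v$ on $G$, let $\bar v_k(x)$ be the mean of $v(\Phi_k(x,\cdot))$ over $\omega_k$.

\subsection{Diffusion processes on graphs}
Let $p_{j,k},\alpha_j\ge0$ satisfy $\alpha_j+\sum_{k:I_k\sim O_j}p_{j,k}=1$. Put $Lf=b_k^{-1}(b_kf')'$ on $I_k$. The domain of $L$ consists of the $f\in C(\Gamma)$ that are $C^2$ on each edge, have $Lf\in C(\Gamma)$, and satisfy
\begin{equation}\label{glue2}
\sum_{k:I_k\sim O_j}p_{j,k}\,\partial_kf(O_j)=\alpha_jLf(O_j).
\end{equation}

\begin{Theorem}[{\cite[Theorem 3.1]{FW}}]
The operator $L$ generates a strongly continuous semigroup on $C(\Gamma)$, which is that of a conservative Markov process with continuous paths.
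\end{Theorem}

The process $X$ associated with $G$ is defined by \eqref{glue}, that is, by
\begin{equation}\label{param}
p_{j,k}=\frac{a_k(O_j)}{m_j+\sum_{l:I_l\sim O_j}a_l(O_j)},\qquad
\alpha_j=\frac{m_j}{m_j+\sum_{l:I_l\sim O_j}a_l(O_j)}.
\end{equation}
Integration by parts shows that $X$ is symmetric with respect to $\mu=\sum_ka_k\,dx+\sum_jm_j\delta_{O_j}$, with Dirichlet form $\sum_k\int_{I_k}a_kf'g'\,dx$.

\subsection{Diffusion processes on narrow tubes}
The process $Z$ in \eqref{sde} is the diffusion associated with the form $\cE(u,v)=\int_G\nabla u\cdot\nabla v$ on $H^1(G)$. It can be started at every point of $\overline G$, and it has a bounded continuous transition density at each positive time \cite{BH,FT}. We always use the continuous versions of weak solutions, for which the usual probabilistic representations hold at every point.

\begin{Theorem}\label{main}
Let $G$ be admissible, $z\in\overline G$ and $x=\Pi(z)$. For all $t>0$,
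\begin{align}
\cW\big(\Law_z\Pi(Z(t)),\,\Law_xX(t)\big)&\le Ch,\label{mainW}\\
\big\|\Law_z\Pi(Z(t))-\Law_xX(t)\big\|_{TV}&\le Ch\,(1+t^{-1/2}).\label{mainTV}
\end{align}
If $h\le1/2$ and $T\ge1$, then on $C([0,T];\Gamma)$,
\begin{equation}\label{mainP}
\cW\big(\Law_z(\Pi\circ Z),\,\Law_xX\big)\le C\big(Th\log(T/h)\big)^{1/2}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{lower}
\begin{enumerate}
\item[(i)] Let $G$ be admissible, with straight tubes and all $m_j\le K$. Then there are $t>0$ and $z,z'\in\overline G$ with $\Pi(z)=\Pi(z')$ such that
\[
\cW\big(\Law_z\Pi(Z(t)),\,\Law_{z'}\Pi(Z(t))\big)\ge ch.
\]
\item[(ii)] For each $d\ge2$ there is a $K$ with the following property. For all small $\e$ there is an admissible domain, with straight tubes, all $\e_k=\e$ and all $m_j\le1$, such that on $C([0,1];\Gamma)$,
\[
\sup_z\cW\big(\Law_z(\Pi\circ Z),\,\Law_{\Pi(z)}X\big)\ge c\,\e^{1/2}.
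\]
\end{enumerate}
\end{Theorem}

By (i) and the triangle inequality, \eqref{mainW} cannot be improved by any choice of process on $\Gamma$ started at $\Pi(z)$.

Now consider admissible domains $G_\e$, with the same $K$ and the same combinatorial graph, such that $h\to0$. Identify corresponding edges by affine maps. Assume that the lengths $\ell_k$ converge and that the $b_k$ converge in $C^1$. We say that $\Pi\circ Z^\e$ \emph{converges uniformly in the initial point} if there are laws $P_x$ on $C([0,\infty);\Gamma)$ such that $\Law_{z_\e}(\Pi\circ Z^\e)\to P_x$ weakly whenever $\Pi(z_\e)\to x$.

\begin{Corollary}\label{cor}
The process $\Pi\circ Z^\e$ converges uniformly in the initial point if and only if the numbers \eqref{param} converge. The limit is the diffusion with the limiting edge operators and the limiting gluing conditions \eqref{glue2}.
\end{Corollary}

Thus a vertex is Kirchhoff, sticky or absorbing according as $m_j/\sum_la_l(O_j)$ tends to zero, a positive constant or infinity. For the domains of \cite{Hsu}, our projection differs from the one used there by at most a constant times the largest radius. Hence Corollary \ref{cor} contains the main theorem of \cite{Hsu}.

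\section{Exit time and exit place estimates}\label{sec exit}
Put $\delta_0=1/(10K)$. For $h\le\delta\le\delta_0$, a \emph{cell of size $\delta$} is an open set $U\subset\Gamma$ of one of two kinds:
\begin{itemize}
\item an interval of length $2\delta$ whose closure contains no vertex, in which case we set $h_U=h\delta$;
\item a star around a vertex, all of whose legs have lengths in $[\delta,3\delta]$, in which case we set $h_U=h$.
\end{itemize}
In both cases $h\le h_U/\delta\le1$. Let $\sigma$ and $\bar\sigma$ be the exit times of $\Pi\circ Z$ and $X$ from $U$.

\begin{Proposition}\label{exit1}
Let $U$ be a cell, $x=\Pi(z)\in U$ and $y\in\partial U$. Then
\[
\big|\PP_z(\Pi(Z(\sigma))=y)-\PP_x(X(\bar\sigma)=y)\big|\lesssim\frac{h_U}\delta,\qquad
|\E_z\sigma-\E_x\bar\sigma|\lesssim\frac{h_U}\delta\,\sup_{x'\in U}\E_{x'}\bar\sigma .
\]
\end{Proposition}

\begin{Proposition}\label{exit2}
Assume also that $d_\Gamma(x,\partial U)\ge\delta$, and let $T\ge1$. The laws of $(\sigma,\Pi(Z(\sigma)))$ and $(\bar\sigma,X(\bar\sigma))$, restricted to $[0,T]\times\partial U$, differ in total variation by at most $C(h_U/\delta)\log(T/h)$.
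\end{Proposition}

\begin{remark}
For straight tubes and a star with all legs of length $\delta$, the exit probabilities of $X$ from $O_j$ are $a_k/\sum_la_l$. The mean exit time is largest at $O_j$, where it equals $\delta^2/2+\delta m_j/\sum_la_l$. So Proposition \ref{exit1} gives the asymptotics of \cite[Propositions 3.1 and 3.2]{Hsu} with error $O(h/\delta)$, from every point of the vertex neighborhood.
\end{remark}

The proofs rely on two lemmas. In them $U$ is either a cell or all of $\Gamma$. In the latter case we put $\delta=\delta_0$ and $h_U=h$.

Let $H_U$ be the space of functions in $H^1(G)$ that vanish a.e.\ outside $\Pi^{-1}(U)$. It is the form domain of $Z$ killed at time $\sigma$. The equation $\Delta w=g$ will mean that $\cE(w,v)=-\int gv$ for all $v\in H_U$, so it includes the Neumann condition. Let $R_\lambda$ and $\bar R_\lambda$ be the resolvents of $Z$ and $X$ killed at $\sigma$ and $\bar\sigma$.

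A \emph{segment} is a component of $U\setminus V$. Let $\cD(U)$ be the space of continuous functions on $\overline U$ that are $W^{2,\infty}$ on each segment. For $u\in\cD(U)$ we define $Lu(O_j)$ by \eqref{glue}. The mean value theorem on intervals of length $s$ gives
\begin{equation}\label{interp}
\|u'\|\lesssim s^{-1}\|u\|+s\|Lu\|,\qquad 0<s\le\delta.
\end{equation}
Finally, let $\beta=1$ on each $\cJ_j$ and $\beta\circ\Phi_k=b_k/|\det D\Phi_k|$ on the tubes. Then $\beta\asymp1$ and $|\beta-1|\lesssim h$.

\begin{Lemma}\label{corrector}
For every $u\in\cD(U)$ there is $\chi\in H_U$ such that
\[
\Delta(u\circ\Pi-\chi)=\beta\,(Lu)\circ\Pi,\qquad\|\chi\|\lesssim h_U\|u'\|.
\]
\end{Lemma}

\begin{Lemma}\label{sector}
There is $\theta=\theta(d,K)\in(\pi/2,\pi)$ such that for all $\lambda$ in $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\theta\}$,
\[
\|\lambda R_\lambda\|_{L^\infty\to L^\infty}+\|\lambda\bar R_\lambda\|_{L^\infty\to L^\infty}\le C.
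\]
\end{Lemma}

These lemmas are proved in Section \ref{sec apriori}. We assume them for the rest of this section.

\subsection{Comparison of resolvents}
Let $\lambda\in\Sigma$, $u\in\cD(U)$ and $f=\lambda u-Lu$. Let $w$ solve $(\lambda-\Delta)w=f\circ\Pi$ with $w-u\circ\Pi\in H_U$. With $\chi$ as in Lemma \ref{corrector}, subtracting the two equations gives
\[
w-u\circ\Pi=-\chi+R_\lambda\big(\lambda\chi+(\beta-1)(Lu)\circ\Pi\big).
\]
The two lemmas therefore yield
\begin{equation}\label{compare}
\|w-u\circ\Pi\|\lesssim h_U\|u'\|+h|\lambda|^{-1}\|Lu\|.
\end{equation}

To return to the time variable, let $\mathcal C_t\subset\Sigma$ be the contour formed by the rays $\{|\arg\lambda|=\theta,\ |\lambda|\ge1/t\}$ and the arc $\{|\lambda|=1/t,\ |\arg\lambda|\le\theta\}$. The semigroup $P_t$ of the killed process satisfies
\begin{equation}\label{contour}
P_t=\frac1{2\pi i}\int_{\mathcal C_t}e^{\lambda t}R_\lambda\,d\lambda,
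\qquad\text{and}\qquad
\int_{\mathcal C_t}|e^{\lambda t}|\,|\lambda|^{p-1}\,|d\lambda|\lesssim t^{-p}\quad(0\le p\le2).
\end{equation}
The first formula holds in $L^2$ by self-adjointness, and the integral converges in $L^\infty$ by Lemma \ref{sector}. The same formula holds on the graph.

\subsection{Proof of Proposition \ref{exit1}}
Let $\psi_0(x)=\PP_x(X(\bar\sigma)=y)$ and $\Psi_0(z)=\PP_z(\Pi(Z(\sigma))=y)$. Then $L\psi_0=0$, and $\|\psi_0'\|\lesssim1/\delta$ by \eqref{interp}. The function $\psi_0\circ\Pi-\chi$ of Lemma \ref{corrector} is harmonic and has the boundary values of $\Psi_0$, so it equals $\Psi_0$. This proves the first bound.

Next let $u(x)=\E_x\bar\sigma$. Then $Lu=-1$ and $\|u\|\gtrsim\delta^2$, so $\|u'\|\lesssim\|u\|/\delta$. Lemma \ref{corrector} gives
\[
\E_z\int_0^\sigma\beta(Z(t))\,dt=u(x)-\chi(z)=u(x)+O(h_U\|u\|/\delta).
\]
The second bound follows, because $\beta\asymp1$ and $|\beta-1|\lesssim h$. \qed

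\subsection{Proof of Proposition \ref{exit2}}
For $\lambda\in\Sigma$ put $\psi_\lambda=\psi_0-\lambda\bar R_\lambda\psi_0$ and $\Psi_\lambda=\Psi_0-\lambda R_\lambda\Psi_0$. For $\lambda>0$ these are the Laplace transforms of the exit times on the event of exit at $y$. We have $L\psi_\lambda=\lambda\psi_\lambda$ and $\Delta\Psi_\lambda=\lambda\Psi_\lambda$, and $\|\psi_\lambda\|\lesssim1$ by Lemma \ref{sector}. By \eqref{interp} and \eqref{compare},
\begin{equation}\label{laplace}
\|\Psi_\lambda-\psi_\lambda\circ\Pi\|\lesssim h_U\big(\delta^{-1}+|\lambda|^{1/2}\big).
\end{equation}
The probability of leaving at $y$ after time $t$ is $P_t\Psi_0(z)$. Hence the density of the exit time on this event is
\[
-\partial_tP_t\Psi_0(z)=\frac1{2\pi i}\int_{\mathcal C_t}e^{\lambda t}\Psi_\lambda(z)\,d\lambda,
\]
and likewise for $X$. By \eqref{laplace}, the two densities differ by at most $Ch_U(\delta^{-1}t^{-1}+t^{-3/2})$.

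Let $\vartheta=C_0\log(1/h)$ and $t_0=\delta^2/\vartheta^2$, where $C_0\ge1$ is chosen below. Since $\delta\ge h$, the difference of the densities has $L^1$ norm at most $C(h_U/\delta)\log(T/h)$ on $[t_0,T]$.

It remains to bound the mass of $[0,t_0]$. Put $\lambda=1/t_0\ge1$. For small $c$, the function
\[
g=\cosh\big(c\sqrt\lambda\,(\delta/2-d_\Gamma(\cdot,\partial U))_+\big)
\]
belongs to $\cD(U)$ and satisfies $Lg\le\lambda g$ and $g(x)=1$. Therefore $\E_xe^{-\lambda\bar\sigma}\le1/\cosh(c\vartheta/2)\le h$ if $C_0$ is large. By \eqref{laplace}, $\E_ze^{-\lambda\sigma}\lesssim h_U\vartheta/\delta$. Markov's inequality now bounds both $\PP_z(\sigma\le t_0)$ and $\PP_x(\bar\sigma\le t_0)$ by $Ch_U\vartheta/\delta$. \qed

\section{A priori estimates}\label{sec apriori}
The \emph{pieces} of $\Pi^{-1}(U)$ are the sets $\cJ_j$ with $O_j\in U$ and the sets $\Phi_k(I\times\omega_k)$, where $I\subset I_k$ is a segment. There are at most $2K+1$ of them. The next lemma is proved in Appendix \ref{app sob}.

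\begin{Lemma}\label{sob}
For each piece $A$ and each $s>0$ there is $M_A>0$ such that
\begin{equation}\label{sob1}
M_A^{1/d}\|v\|_{L^q(A)}\lesssim\int_A\big(s|\nabla v|+|v|\big),\qquad |A\cap B(z,Rs)|\lesssim R^dM_A
\end{equation}
for all $v\in W^{1,1}(A)$, $z\in\R^d$ and $R\ge1$. If $A$ lies over a segment of length $l$, then also
\begin{equation}\label{sob2}
\inf_c\|v-c\|_{L^q(A)}\lesssim l\,|A|^{-1/d}\|\nabla v\|_{L^1(A)}.
\end{equation}
\end{Lemma}

\subsection{A priori estimates: the corrector}
\begin{Lemma}\label{level}
Let $A$ be a piece satisfying \eqref{SP} with a constant $S$ in place of $K$. Let $Q\subset A$ be open and nonempty, and put $r=S|Q|^{1/d}$. Let $\Lambda$ be a bounded real linear functional on $H^1(G)$ such that $\Lambda(1)=0$ and, for bounded $v$,
\begin{equation}\label{Lam}
|\Lambda(v)|\le\int_Q|\nabla v|+r^{-1}\|v\|\min\big\{|Q|,\,|A\cap\{v\ne0\}|\big\}.
\end{equation}
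Then there is $\chi\in H_U$ with $\cE(\chi,v)=\Lambda(v)$ for all $v\in H_U$, and
\[
\|\chi\|\lesssim r\quad(d\ge3),\qquad\|\chi\|\lesssim r\big(1+\log(|A|/|Q|)\big)\quad(d=2).
\]
\end{Lemma}

\begin{proof}
A solution exists by the Lax--Milgram theorem. If $U=\Gamma$ we normalize it to have mean zero, and otherwise it vanishes on a set of positive measure. So it suffices to bound its oscillation.

Let $t_0$ be a median of $\chi$ on $A$, and let $F(t)=|A\cap\{\chi>t\}|$. For $t\ge t_0$ and $\gamma>0$ put $v=\min\{(\chi-t)_+,\gamma\}$. This function differs from an element of $H_U$ by a constant, so $\int_G|\nabla v|^2=\Lambda(v)$. By \eqref{Lam} and Young's inequality,
\begin{equation}\label{en}
\int_G|\nabla v|^2\le(1+2\gamma/r)\min\{|Q|,F(t)\}.
\end{equation}
Since $v$ vanishes on half of $A$, we also have
\begin{equation}\label{half}
\|v\|_{L^q(A)}\le3S\|\nabla v\|_{L^1(A)}\le3SF(t)^{1/2}\|\nabla v\|_{L^2(G)}.
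\end{equation}

For $n\ge0$ let $F_n=2^{-n-1}|A|$ and $t_n=\inf\{t\ge t_0:F(t)\le F_n\}$. By right continuity, $F(t_n)\le F_n$. Take $t=t_n$ and $0<\gamma<t_{n+1}-t_n$. Then $v=\gamma$ on a subset of $A$ of measure at least $F_n/2$. So \eqref{en} and \eqref{half} give
\[
\frac\gamma r\le6\kappa_n\Big(1+\frac{2\gamma}r\Big)^{1/2},\qquad
\kappa_n=\min\Big\{\Big(\frac{F_n}{|Q|}\Big)^{1/d},\Big(\frac{F_n}{|Q|}\Big)^{1/d-1/2}\Big\}\le1.
\]
Hence $t_{n+1}-t_n\lesssim r\kappa_n$. The sum of the $\kappa_n$ is at most $C$ if $d\ge3$, and at most $C(1+\log(|A|/|Q|))$ if $d=2$.

At $t_\infty=\lim t_n$ we have $F(t_\infty)=0$. By \eqref{en}, the corresponding $v$ is constant on the connected set $G$, and thus zero. So $\chi\le t_\infty$ on all of $G$. The same argument applies to $-\chi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corrector}]
We may assume that $u$ is real. Let $A=\Phi_k(I\times\omega_k)$ be the piece over a segment $I$, and let $\mathsf g=(D\Phi_k)^{\mathsf T}D\Phi_k$. By (A2), $|\det D\Phi_k|\,\mathsf g^{-1}e_1=b_ke_1+O(\e_k)$. A change of variables therefore gives
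\[
\int_A\nabla(u\circ\Pi)\cdot\nabla v=\int_Ia_ku'\bar v_k'\,dx+\int_AB_A\cdot\nabla v,\qquad
\int_A\beta\,((Lu)\circ\Pi)\,v=\int_I(a_ku')'\,\bar v_k\,dx,
\]
for a vector field $B_A$ with $|B_A|\lesssim\e_k\|u'\|$. Write $\langle v\rangle_j$ for the mean of $v$ over $\cJ_j$. By \eqref{glue},
\[
\int_{\cJ_j}Lu(O_j)\,v=\sum_{k:I_k\sim O_j}a_k(O_j)\,\partial_ku(O_j)\,\langle v\rangle_j.
\]
We add these identities and integrate by parts on each segment. For $v\in H_U$ we obtain
\begin{equation}\label{defect}
\begin{aligned}
&\cE(u\circ\Pi,v)+\int\beta\,((Lu)\circ\Pi)\,v\\
&\qquad=\sum_A\int_AB_A\cdot\nabla v-\sum_{O_j\in U}\ \sum_{k:I_k\sim O_j}a_k(O_j)\,\partial_ku(O_j)\big(\bar v_k(O_j)-\langle v\rangle_j\big).
\end{aligned}
\end{equation}
Each term on the right vanishes on constants. We apply Lemma \ref{level} to each term and let $\chi$ be the sum of the solutions. This gives the required equation, and it remains to bound $\chi$.

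For a term of the first sum take $Q=A$. By \eqref{sob2} we may take $r\asymp\delta$. The contribution to $\|\chi\|$ is at most $C\delta\e_k\|u'\|$.

For a term of the second sum take $A=\cJ_j$ and $Q=Q_{j,k}$, so that $|Q|\asymp\e_k^d$ and $r\asymp\e_k$. Suppose that $O_j$ is the endpoint $x=0$. Then
\[
|\bar v_k(0)|\le\int_{-\e_k}^0|\bar v_k'|\,dx+\e_k^{-1}\int_{-\e_k}^0|\bar v_k|\,dx,
\]
and hence
\[
\e_k^{d-1}\big|\bar v_k(0)-\langle v\rangle_j\big|\lesssim\int_Q|\nabla v|+\frac1{\e_k}\int_Q|v|+\frac{|Q|}{\e_k|A|}\int_A|v|.
\]
This implies \eqref{Lam} up to a constant factor. The contribution to $\|\chi\|$ is at most $Ch\|u'\|$. Such terms do not occur when $U$ is an interval without vertices.
\end{proof}

\subsection{A priori estimates: the resolvent}
\begin{proof}[Proof of Lemma \ref{sector}]
We treat $R_\lambda$ first. By the Sobolev embedding on $G$, the operator $R_1^n$ maps $L^2$ to $L^\infty$ for large $n$. Iterating the resolvent identity shows that $R_\lambda$ is bounded on $L^\infty$ for $\lambda\notin(-\infty,0]$, though not yet uniformly.

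It suffices to bound $\lambda R_\lambda$ on the imaginary axis. Indeed, the Neumann series then covers $|\operatorname{Re}\lambda|\le c|\operatorname{Im}\lambda|$, and the bound $\|R_\lambda\|\le1/\operatorname{Re}\lambda$ covers the rest of the sector. By conjugation we may take $\lambda=is^{-2}$ with $s>0$.

Suppose then that $u\in H_U$ satisfies $\|u\|=1$ and
\begin{equation}\label{res}
s^2\int\nabla u\cdot\nabla\varphi+i\int u\varphi=\int g\varphi\quad(\varphi\in H_U),\qquad\|g\|\le\eta.
\end{equation}
We show that this is impossible for a small $\eta=\eta(d,K)\le1/8$.

Put $\rho=|u|$. Choose a density point $z_0$ of $\{\rho>7/8\}$, and set
\[
w(z)=\rho(z)-\eta|z-z_0|/s,\qquad F(t)=|\{w>t\}|,\qquad v_{t,\gamma}=\min\{(w-t)_+,\gamma\}.
\]
Then $\operatorname{ess\,sup}w>3/4$. Below, $t\ge1/2$ and $0<\gamma\le\eta$. Thus $v_{t,\gamma}$ vanishes unless $\rho>1/2$ and $|z-z_0|<s/\eta$. On $\{\rho>0\}$ define a real vector field $\xi$ by $u^*\nabla u=\rho(\nabla\rho+i\xi)$, where $u^*$ is the complex conjugate.

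\emph{Step 1: an energy bound.} Let $v=v_{t,\gamma}$. Take $\varphi=vu^*/\rho$ in \eqref{res} and take real parts:
\[
s^2\int\big(\nabla\rho\cdot\nabla v+v|\xi|^2/\rho\big)\le\eta\int v\le\eta^2F(t).
\]
We have $\rho\le1$, and $s^2\nabla\rho\cdot\nabla v\ge s^2|\nabla v|^2-\eta s|\nabla v|\ge\frac12(s^2|\nabla v|^2-\eta^2)$ on $\{w>t\}$. Therefore
\begin{equation}\label{step1}
s^2\int\big(|\nabla v_{t,\gamma}|^2+2v_{t,\gamma}|\xi|^2\big)\le3\eta^2F(t).
\end{equation}

\emph{Step 2: level sets halve quickly.} Let $v=v_{t+\eta,\eta}$. Take $\varphi=vu^*$ and take imaginary parts:
\[
\int\rho^2v\le\eta\int v+s^2\int|\xi|\,|\nabla v|.
\]
By \eqref{step1}, $s^2\int_{\{w>t+\eta\}}|\xi|^2\le\frac32\eta F(t)$ and $s^2\int|\nabla v|^2\le3\eta^2F(t)$. Also $\rho^2-\eta\ge1/8$ where $v\ne0$. Hence $\frac18\eta F(t+2\eta)\le3\eta^{3/2}F(t)$. For small $\eta$ this gives
\begin{equation}\label{step2}
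F(t+2\eta)\le F(t)/2.
\end{equation}

\emph{Step 3: summation over volumes.} For $n\in\mathbb Z$ let $t_n=\inf\{t\ge1/2:F(t)\le2^{-n}\}$. Then $F(t_n)\le2^{-n}$, $t_n=1/2$ for very negative $n$, and $\operatorname{ess\,sup}w\le\sup_nt_n$. By \eqref{step2}, the number $\gamma_n=(t_{n+1}-t_n)/2$ is at most $\eta$.

Suppose that $\gamma_n>0$. Then $F(t_n+\gamma_n)>2^{-n-1}$, so some piece $A$ satisfies
\[
|A\cap\{w>t_n+\gamma_n\}|\gtrsim2^{-n}.
\]
This set lies in $B(z_0,s/\eta)$. The second part of \eqref{sob1} thus gives $2^{-n}\le C\eta^{-d}M_A$. The first part, applied to $v_{t_n,\gamma_n}$ and combined with \eqref{step1} and the Cauchy--Schwarz inequality, gives
\[
M_A^{1/d}\,\gamma_n\,(2^{-n})^{1-1/d}\lesssim\eta\,2^{-n}.
\]
It follows that for every $n$,
\[
\gamma_n\lesssim\eta\sum_A\min\big\{1,(2^{-n}/M_A)^{1/d}\big\}\,\mathbf 1_{\{2^{-n}\le C\eta^{-d}M_A\}}.
\]
For each $A$, the sum over $n$ of its terms is at most $C\log(1/\eta)$, whatever the value of $M_A$. Hence
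\[
\tfrac34<\operatorname{ess\,sup}w\le\tfrac12+2\sum_n\gamma_n\le\tfrac12+C\eta\log(1/\eta),
\]
which is false for small $\eta$.

The same proof applies to $\bar R_\lambda$, with $\mu$ in place of Lebesgue measure and $d_\Gamma$ in place of the Euclidean distance. The pieces are now the segments and the vertices, and gradients are set to zero at the vertices. Only \eqref{sob1} needs checking. For a vertex it holds with $M_A=m_j$. For a segment of length $l$ in $I_k$, take $M_A=\e_k^{d-1}\min\{s,l\}$. The volume bound is then clear. The Sobolev inequality follows from $M_A\sup_A|v|\lesssim\int_A(s|v'|+|v|)\,d\mu$ and $\|v\|_{L^q}\le\|v\|_{L^\infty}^{1/d}\|v\|_{L^1}^{1-1/d}$.
\end{proof}

\section{Convergence of diffusion processes}\label{sec conv}

\subsection{Proof of \texorpdfstring{\eqref{mainW} and \eqref{mainTV}}{the bounds at fixed times}}
Take $U=\Gamma$ and $\lambda\in\Sigma$. For bounded $f$ and $u=\bar R_\lambda f$, Lemma \ref{sector} gives $|\lambda|\|u\|+\|Lu\|\lesssim\|f\|$. By \eqref{interp},
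\begin{equation}\label{grad}
\|(\bar R_\lambda f)'\|\lesssim\big(|\lambda|^{-1}+|\lambda|^{-1/2}\big)\|f\|.
\end{equation}
Thus \eqref{compare} bounds $\|R_\lambda(f\circ\Pi)-(\bar R_\lambda f)\circ\Pi\|$ by $Ch(|\lambda|^{-1}+|\lambda|^{-1/2})\|f\|$. Inserting this into \eqref{contour}, for continuous $f$, proves \eqref{mainTV}.

Now let $f$ be $1$-Lipschitz. After subtracting a constant, $\|f\|\lesssim1$. We claim that
\begin{equation}\label{lip}
\|(\bar R_\lambda f)'\|\lesssim|\lambda|^{-1}.
\end{equation}
For $|\lambda|\le\delta_0^{-2}$ this follows from \eqref{grad}. Otherwise put $s=|\lambda|^{-1/2}$. By flattening $f$ near the vertices and mollifying at scale $s$, we find a smooth $g$, constant near each vertex, with $\|f-g\|\lesssim s$, $\|g'\|\lesssim1$ and $\|Lg\|\lesssim1/s$. Then
\[
\bar R_\lambda f=g/\lambda+\bar R_\lambda(f-g+Lg/\lambda),\qquad\|f-g+Lg/\lambda\|\lesssim s,
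\]
and \eqref{lip} follows from \eqref{grad}. Now \eqref{compare} gives the resolvent error $Ch/|\lambda|$, and \eqref{contour} gives \eqref{mainW}. \qed

\subsection{Proof of \texorpdfstring{\eqref{mainP}}{the bound on path space}}
We start with an occupation time bound. For $\delta\le\delta_0$, $T\ge1$ and any $x$,
\begin{equation}\label{occ}
\E_x\int_0^{T+1}\mathbf 1_{\{\delta/2\le d_\Gamma(X(t),V)\le3\delta\}}\,dt\lesssim T\delta.
\end{equation}
To see this, consider the end $0$ of an edge $I_k$. Take a continuous $\zeta$ with $\mathbf 1_{[\delta/2,3\delta]}\le\zeta\le\mathbf 1_{[\delta/4,4\delta]}$. The solution of $Lg_0=\zeta$ on $I_k$ that vanishes near $0$ satisfies $|g_0|+|g_0'|\lesssim\delta$. Multiply it by a cutoff that equals $1$ on $[0,\ell_k/2]$ and vanishes near $\ell_k$. The result $g$ is supported inside the edge and satisfies $\|g\|\lesssim\delta$ and $Lg=\zeta+O(\delta)$. Dynkin's formula, summed over the ends of the edges, gives \eqref{occ}.

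\emph{Skeletons.} Let $x_0=\Pi(z)$ and $\delta_n=2^{-n}\delta_0$. Let $\hat x_k$ be the coordinate of $x_0$ if $x_0\in I_k$, and let $\hat x_k=0$ otherwise. Define increasing finite sets $D_n\subset\Gamma$ by
\[
D_n\cap I_k=(\hat x_k+\delta_n\mathbb Z)\cap[\delta_n,\ell_k-\delta_n].
\]
For $x\in D_n\cup\{x_0\}$, let $U_n(x)$ be the component of $x$ in the complement of $D_n\setminus\{x\}$. If $\delta_n\ge h$, then $U_n(x)$ is a cell of size $\delta_n$, and $d_\Gamma(x,\partial U_n(x))\ge\delta_n$.

For a continuous path $Y$ starting at $x_0$, let $S_nY(t)$ be the last point of $D_n$ visited up to time $t\le T$, or $x_0$ if there is none. The path $S_nY$ jumps at the times $\sigma_1<\sigma_2<\cdots$, where $\sigma_0=0$ and $\sigma_{i+1}$ is the first exit from $U_n(Y(\sigma_i))$ after $\sigma_i$. The uniform distance between $S_nY$ and $Y$ is at most $4\delta_n$. Since the sets $D_n$ increase, $S_{n-1}Y$ is a function of $S_nY$.

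We claim that for $\delta=\delta_n\ge h$,
\begin{equation}\label{skel}
\big\|\Law_zS_n(\Pi\circ Z)-\Law_{x_0}S_nX\big\|_{TV}\lesssim\Theta/\delta^2,\qquad\Theta=Th\log(T/h).
\end{equation}
Given the first $i$ jumps, the next jump of $S_n(\Pi\circ Z)$ is distributed as a mixture of exit laws from points with the same projection. Proposition \ref{exit2} applies to each of these points. Couple the jumps of the two skeletons one at a time by maximal couplings, treating ``no further jump up to time $T$'' as a single outcome. The probability that the coupling ever fails is at most
\begin{equation}\label{fail}
C\log(T/h)\,\big(h\,\E N_1+(h/\delta)\,\E N_2\big).
\end{equation}
Here $N_1$ and $N_2$ count the indices $i$ with $\sigma_i\le T$ for which the cell $U_n(X(\sigma_i))$ is an interval or a star, respectively.

Suppose that $X(\sigma_i)\in D_n$, which holds for all $i\ge1$. Consider the time that $X$ needs after $\sigma_i$ to move a distance $\delta/2$, truncated at $1$. Its conditional mean is at least $c\delta^2$, because the drift is bounded. The corresponding time intervals are disjoint and lie in $[0,T+1]$. So $\E N_1\lesssim T/\delta^2$. If the cell is a star, then $\delta/2\le d_\Gamma(X,V)\le3\delta$ throughout the time interval. So $\E N_2\lesssim T/\delta$ by \eqref{occ}. With \eqref{fail}, this proves \eqref{skel}.

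\emph{Summation over scales.} Let $\cF$ be $1$-Lipschitz on $C([0,T];\Gamma)$. Extend it to right continuous paths by $\cF(Y)=\inf_{Y'}\{\cF(Y')+\sup_td_\Gamma(Y(t),Y'(t))\}$, the infimum being over continuous $Y'$. If $\sqrt\Theta>\delta_0$, then \eqref{mainP} holds because $\Gamma$ has bounded diameter. Otherwise let $N$ be the largest index with $\delta_N\ge\sqrt\Theta$. Note that $\sqrt\Theta\ge h$. We have
\[
\cF(Y)=\cF(S_0Y)+\sum_{n=1}^N\big(\cF(S_nY)-\cF(S_{n-1}Y)\big)+O(\delta_N).
\]
For $0\le n\le N$, the $n$th term is a function of $S_nY$ with oscillation $O(\delta_n)$. By \eqref{skel},
\[
|\E_z\cF(\Pi\circ Z)-\E_{x_0}\cF(X)|\lesssim\delta_N+\sum_{n=0}^N\Theta/\delta_n\lesssim\sqrt\Theta.
\]
This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
By \eqref{mainP}, we may replace $\Pi\circ Z^\e$ by the graph diffusion $X^\e$, with generator $L^\e$. Suppose that the numbers \eqref{param} converge. Let $\bar L$ be the limiting operator, and let $f$ belong to its domain. Then
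\[
c_j^\e=\alpha_j^\e\bar Lf(O_j)-\sum_kp_{j,k}^\e\,\partial_kf(O_j)\to0.
\]
Near each end of each edge, add to $f$ a function $c'x+c''x^2$ times a fixed cutoff, where $x$ is the distance to that end. Choose $c'$ and $c''$ so that the resulting function $f_\e$ satisfies
\[
\partial_kf_\e(O_j)=\partial_kf(O_j)+c_j^\e,\qquad L^\e f_\e(O_j)=\bar Lf(O_j)-c_j^\e\quad\text{along each }I_k\sim O_j.
\]
These coefficients tend to zero. Since $\alpha_j^\e+\sum_kp^\e_{j,k}=1$, the function $f_\e$ satisfies the gluing conditions of $L^\e$. Moreover $f_\e\to f$ and $L^\e f_\e\to\bar Lf$ uniformly. For Feller processes on a compact space, the existence of such approximations implies weak convergence on path space whenever the initial points converge \cite[Theorems 1.6.1 and 4.2.5]{EK}.

Conversely, suppose that the processes converge. By what we have just proved, all limit points of the bounded family \eqref{param} define the same generator. The values $\partial_kf(O_j)$ and $\bar Lf(O_j)$, for $f$ in its domain, are constrained only by \eqref{glue2}. So the domain determines the normalized coefficients, and the limit point is unique. \qed

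\section{Lower bounds}\label{sec lower}

\subsection{Proof of Theorem \ref{lower}(i)}
Let $D$ be the supremum of the distances in the statement. Fix $I_k\sim O_j$, with $O_j$ at $x=0$, and write $\e=\e_k$ and $m=m_j$. For $s\le1/(4K)$, let $f(x)=(s-|x-s|)_+$ on $I_k$ and $f=0$ elsewhere. Let $w\ge0$ solve
\begin{equation}\label{weq}
w-s^2\Delta w=f\circ\Pi\quad\text{in }G.
\end{equation}
Then $w(z)$ is the mean of $f(\Pi(Z))$ at an independent exponential time with mean $s^2$. Also $\int_Gw=\e^{d-1}s^2$. Therefore
\begin{equation}\label{osc}
D\ge\sup_{\cJ_j}w-\inf_{\cJ_j}w\ge\sup_{\cJ_j}w-\e^{d-1}s^2/m.
\end{equation}

The mean $\bar w=\bar w_k\ge0$ solves $\bar w-s^2\bar w''=f$ on $(-\e,\ell_k)$, where $f=0$ for $x<0$. Take $s=c_1\e$ with $c_1\le1/4$. Comparison with the solution that vanishes at $-s$ and $2s$ gives $\bar w(0)\ge c_0s$, with an absolute constant $c_0>0$. Since $m\ge\e^d$, \eqref{osc} yields $D\ge(c_0-c_1)s$. So $D\gtrsim\e$. This settles the case $d\ge3$, and the case $d=2$ with $m/\e^2$ bounded.

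Now let $d=2$ and let $m/\e^2$ be large. Take $s=\e^{1/2}m^{1/4}/(4K)$. Then $s\le1/(4K)$, $s^2\lesssim\e$ and $\e s^2/m\le\e$. Put $\vartheta=\log(s/\e)$, so that $\vartheta\asymp\log(m/\e^2)$. Let $M$ be the supremum of $w$ on $G\setminus\cT_k$. Testing \eqref{weq} with $\min\{w,M\}$ gives
\[
\int_{G\setminus\cT_k}|\nabla w|^2\le\e M.
\]
Let $z_*$ be the midpoint of the cross section $x=0$. Define $\varphi\in H^1(G)$ by
\[
\varphi=\frac{\sinh\big((2-x/s)_+\big)}{\sinh2}\ \text{ on }\cT_k,\qquad
\varphi=\min\Big\{1,\frac1\vartheta\log_+\frac s{|z-z_*|}\Big\}\ \text{ on }G\setminus\cT_k.
\]
We have $\int(f\circ\Pi)\varphi\asymp\e s^2$. On $G\setminus\cT_k$ we have $\int|\nabla\varphi|^2\lesssim1/\vartheta$ and $\int\varphi\lesssim s^2/\vartheta$. On the tube, integration by parts gives
\[
\int_{\cT_k}\big(s^2\nabla w\cdot\nabla\varphi+w\varphi\big)=\e s^2\big[\bar w\,\varphi'\big]_{0+}^{2s-}\le C\e sM.
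\]
We test \eqref{weq} with $\varphi$, divide by $s^2$, and use $\e/s\le1/\vartheta$. The result is
\[
\e\lesssim M/\vartheta+(\e M/\vartheta)^{1/2},\qquad\text{and so}\qquad M\gtrsim\e\vartheta.
\]

By the maximum principle in the other tubes, $M$ is attained in some $\overline{\cJ_i}$. If $i\ne j$, a path from $O_i$ must travel a distance $1/(2K)$ to reach the support of $f$. The barrier $\cosh(d_\Gamma(\Pi(\cdot),O_i)/s)$ then gives
\[
w\le s/\cosh(1/(2Ks))\lesssim s^2\lesssim\e\quad\text{on }\overline{\cJ_i}.
\]
For large $\vartheta$ this forces $i=j$. Now \eqref{osc} gives $D\ge M-\e\gtrsim\e\vartheta$. \qed

\subsection{Proof of Theorem \ref{lower}(ii)}
We attach a reservoir to the side of a straight tube. The graph diffusion is delayed at each passage through the vertex, whereas $Z$ occasionally passes the opening without entering it. We detect this by counting fast crossings.

Let $r=\e^{(d-1)/d}$, and use coordinates $(x,y_1,\dots,y_{d-1})$. Let $G$ be the union of the boxes
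\begin{align*}
B_1&=(-1-3\e,1+3\e)\times(0,\e)^{d-1},\\
B_2&=(0,\e)\times(0,3\e)\times(0,\e)^{d-2},\\
B_3&=(0,r)\times(2\e,2\e+r)\times(0,r)^{d-2}.
\end{align*}
The two tubes are the parts of $B_1$ where $2\e<|x|<1+2\e$. The sets $B_1\cup B_2$ and $B_2\cup B_3$ are star-shaped with respect to balls, and $\overline{B_1}\cap\overline{B_3}=\emptyset$. So $G$ is Lipschitz, and it is admissible by Lemma \ref{union}. The graph is $[-1,1]$, with vertices $0$ and $\pm1$. The mass at $0$ is $\alpha\e^{d-1}$, where $\alpha\to1$.

It suffices to prove the lower bound when $Z(0)$ is uniform on $G$ and $X(0)$ has the law of $\Pi(Z(0))$. Both processes are then stationary. Let $\delta=\kappa\sqrt\e$, where $\kappa$ is a small constant. The constants below do not depend on $\kappa$, and $\e$ is small in terms of $\kappa$. Put $t_i=3i\delta^2$. Among the indices $i\ge0$ with $t_{i+1}\le1$, let
\begin{align*}
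N&=\#\big\{i:\Pi(Z(t_i))\in[\delta,2\delta],\ \min_{[t_i,t_{i+1}]}\Pi(Z)\le-\delta\big\},\\
N'&=\#\big\{i:X(t_i)\in[\delta/2,3\delta],\ \min_{[t_i,t_{i+1}]}X\le-\delta/2\big\}.
\end{align*}
If the two paths are within uniform distance $\delta/2$, then $N\le N'$.

\emph{The graph diffusion makes few fast crossings.} Near $0$, the function $g(x)=|x|+x^2/\alpha$ satisfies the gluing condition and $Lg=2/\alpha$. By Dynkin's formula, $X$ started at $0$ leaves $(-\delta/2,\delta/2)$ before time $3\delta^2$ with probability $O(\delta)$. By stationarity, $\PP(X(t_i)\in[\delta/2,3\delta])\lesssim\delta$. There are $O(\delta^{-2})$ indices, so
\begin{equation}\label{few}
\E N'\le C.
\end{equation}

\emph{The process $Z$ makes many.} Start $Z$ at any point over $[\delta,2\delta]$, and consider three successive stages.
\begin{enumerate}
\item With probability at least $c$, it reaches $x=2\e$ within time $\delta^2$.
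\item From there it reaches $x=-3\e$ within time $2\e^2$ with probability at least $c$. Indeed, until it hits the opening $\{0\le x\le\e,\ y_1=\e\}$, it is a reflected Brownian motion in $B_1$, whose coordinates are independent. It suffices that $x$ stays in $(\e,3\e)$ up to time $\e^2$ and hits $-3\e$ before time $2\e^2$, and that $y_1<\e$ throughout $[\e^2,2\e^2]$. By scaling, this has probability at least $c$.
\item From there $\Pi(Z)$, a one dimensional Brownian motion started at $-\e$, hits $-\delta$ before $0$ and within time $\delta^2$ with probability at least $c\e/\delta$.
\end{enumerate}
Call $i$ a \emph{trial} if $\Pi(Z(t_i))\in[\delta,2\delta]$. We have shown that, given the past, each trial produces a fast crossing with probability at least $c\e/\delta$.

Let $M$ be the number of trials with $t_{i+1}\le1$. By stationarity, $\E M\asymp1/\delta$. The proof of \eqref{occ} applies to $\Pi\circ Z$, since $\Delta(g\circ\Pi)=g''\circ\Pi$ for $g$ supported inside an edge. After a trial, $\Pi(Z)$ stays in $[\delta/2,3\delta]$ for time $3\delta^2$ with probability at least $c$. Hence $\sup_z\E_zM\lesssim1/\delta$. The Markov property gives $\E M^2\le2\,\E M\sup_z\E_zM\lesssim\delta^{-2}$. By the Paley--Zygmund inequality, $\PP(M\ge c/\delta)\ge c_1>0$.

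Consider the first $\lceil c/\delta\rceil$ trials, continuing past time $1$ if necessary. The number of successes among them stochastically dominates a binomial variable with mean at least $2c_2\kappa^{-2}$. Chebyshev's inequality and \eqref{few} give
\[
\PP(N\ge c_2\kappa^{-2})\ge c_1-C\kappa^2,\qquad\PP(N'\ge c_2\kappa^{-2})\le C\kappa^2.
\]
Fix $\kappa$ small. Under every coupling, $N>N'$ with probability at least $c_1/2$, and on this event the paths are more than $\delta/2$ apart. By Kantorovich--Rubinstein duality, the Wasserstein distance is at least $c_1\kappa\sqrt\e/4$. \qed

\section{Remarks}\label{sec rem}
The bounds \eqref{mainW} and \eqref{mainTV} hold for all $t$. So they reduce the asymptotics of the law of $\Pi(Z(t))$ to those of $X(t)$ on every time scale. This includes the metastable scales of \cite{Hsu2} and the later critical scales that are not treated there.

The error $h$ is not only an effect of short times. Take $d\ge3$, the domain of Theorem \ref{lower}(ii), and $f(x)=x$. Let $w=R_1(f\circ\Pi)$ and $u=\bar R_1f=x-\sinh x/(\cosh1+\e\sinh1)$. Along the right tube and its collar, $|\bar w''|\le2$, and $|\bar w-u|\lesssim\e$ on $(0,1)$. Hence $\bar w'(0)\ge c$ and $\bar w(0)-\bar w(-\e)\gtrsim\e$. Both cross sections project to $0$, so $\|w-u\circ\Pi\|\gtrsim\e$. In view of \eqref{mainW}, the distances in \eqref{mainW} and \eqref{mainTV} are then at least $c\e$ for some $z$ and some $t\in[1/C,C]$.

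On path space we have determined the optimal exponent for the class of admissible domains, but not the power of the logarithm. The gap between \eqref{mainP} and Theorem \ref{lower}(ii) is a factor $|\log\e|^{1/2}$ for $d\ge3$ and $|\log\e|$ for $d=2$. The lower bound uses two tubes whose mouths are a distance $O(\e)$ apart. For balls with well separated necks the rate on path space may be better, and we have not determined it.

\appendix
\section{Sobolev inequalities and examples}\label{app}

\subsection{Proof of Lemma \ref{sob}}\label{app sob}
If $A$ satisfies \eqref{SP} with constant $S$, then comparing $v$ with its mean gives
\begin{equation}\label{inhom}
\|v\|_{L^q(A)}\le2S\|\nabla v\|_{L^1(A)}+|A|^{-1/d}\|v\|_{L^1(A)}.
\end{equation}
For $A=\cJ_j$ this proves \eqref{sob1} with $M_A=\min\{s^d,m_j\}$.

The assertions are invariant, up to constants, under $K$-bi-Lipschitz maps. For the other pieces we may therefore assume that $A=(0,l)\times\omega_k$, where $l\ge\e=\e_k$. Stretching the $x$ variable in (A3) by the factor $l/\e$ shows that $A$ satisfies \eqref{SP} with constant $K(l/\e)^{1-1/d}=Kl|A|^{-1/d}$. This is \eqref{sob2}.

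Put $l_0=\min\{\max\{s,\e\},l\}$, and cut $A$ into equal slabs with length in $[l_0,2l_0]$. Applying \eqref{sob2} and \eqref{inhom} to each slab and summing, we get
\[
(l_0\e^{d-1})^{1/d}\|v\|_{L^q(A)}\lesssim\int_A\big(l_0|\nabla v|+|v|\big).
\]
If $s\ge\e$, take $M_A=l_0\e^{d-1}$. If $s<\e$, multiply by $s/\e$ and take $M_A=s^d$. The volume bound in \eqref{sob1} is immediate in both cases. \qed

\subsection{Examples of admissible domains}\label{app ex}
\begin{Lemma}\label{union}
If $A_0$ and $A_1$ satisfy \eqref{SP} and $|A_0\cap A_1|\ge|A_1|/K$, then $A_0\cup A_1$ satisfies \eqref{SP} with a constant depending only on $K$.
\end{Lemma}
\begin{proof}
Let $c_0,c_1$ be the optimal constants for $v$ on $A_0,A_1$. Comparing them on the intersection gives $|c_0-c_1|\,|A_0\cap A_1|^{1/q}\le2K\|\nabla v\|_{L^1(A_0\cup A_1)}$. Hence $\|v-c_0\|_{L^q(A_1)}\le(K+2K^2)\|\nabla v\|_{L^1(A_0\cup A_1)}$.
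\end{proof}

\emph{Balls joined by straight tubes.} Consider the domains of \cite[Section 2.3]{Hsu}, in any dimension. Cut each tube at a distance $C\e$ beyond the ball, so that its collar lies past the smoothed corner. Then $\cJ_j$ is the union of a ball and one set for each incident tube, namely the part of $\cJ_j$ in a cylinder of radius and length $O(\e)$ around the mouth. After dilation by $1/\e$, each of these sets is a uniformly bi-Lipschitz image of a fixed Lipschitz domain. A fixed fraction of it lies in the ball. So Lemma \ref{union} gives (A3), uniformly in $\e$ and in the radii. Each mouth is treated at its own scale, so the argument also covers widths of different orders.

\emph{Curved tubes of variable width.} Let $\gamma$ be a simple $C^2$ curve with unit speed. Let $N(x):\R^{d-1}\to\gamma'(x)^\perp$ be a $C^2$ family of linear isomorphisms. For $|y|\lesssim\e$ and small $\e$, the map $\Phi(x,y)=\gamma(x)+N(x)y$ is uniformly bi-Lipschitz. Since $\partial_x\Phi=\gamma'+O(\e)$ and $N^{\mathsf T}\gamma'=0$, it satisfies (A2) with $b=|\det(\gamma',N)|$.

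\end{document}
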